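\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hn}{\mathcal H^n}

\begin{document}

\title{\bf Distance Distributions of Spheres and Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the uniform measure on a sphere or a ball of Euclidean or hyperbolic space is determined, among all probability measures on that space, by the law of the distance between two random points. In particular, round spheres of every dimension are identified among closed hypersurfaces by their Riesz energies.
\end{abstract}

\section{Introduction}

The question of how much the distances between random points reveal about a shape has been approached from two sides. In integral geometry and potential theory one studies the Riesz energies of a submanifold as a function of the exponent. This is the beta function of Brylinski \cite{Brylinski} (see also \cite{OS}). In shape analysis the same information is used in the form of a distance histogram, and the associated inverse problems were formulated by M\'emoli--Needham \cite{MN}. Since the example of Mallows--Clark \cite{MC} it has been known that a general shape cannot be recovered, and so one asks whether at least the round sphere can. O'Hara \cite{OHara} proved this for circles, and for $2$-spheres among $C^4$ surfaces in $\R^3$. For hypersurfaces of higher dimension, M\'emoli--Needham obtained it under a priori curvature bounds. Both works leave open the unrestricted problem for hypersurfaces of dimension $n\ge3$. We solve it here.

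In section 2 we fix the notation, review these results and recall the tools from harmonic analysis that we need.

Section 3 contains the main result, theorem \ref{thm-euclid}. It says that the uniform measure on a sphere or a ball of $\R^{n+1}$ is determined up to translation by its distance distribution. The competitors are arbitrary probability measures, so no regularity, connectedness or dimension is assumed. The distance distribution gives the mean square of the integrals of the measure against plane waves of a fixed frequency. For a sphere this mean square has so many zeros that the Fourier transform of any competitor is divisible by that of the sphere, and the bound on the diameter forces the quotient to be trivial. A cone of Kowalski--Preiss \cite{KP} shows that, for every $n\ge 2$, the conclusion fails as soon as one more ambient dimension is allowed (remark \ref{rem-KP}).

In section 4 we replace plane waves by powers of the Poisson kernel and obtain the same statement in hyperbolic space (theorem \ref{thm-hyp}).

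Section 5 is independent of the previous two and deals with partial data. We prove a sharp and stable inequality for the measure of almost diametral pairs (theorem \ref{thm-diam}), in a class of sets that contains all closed Lipschitz hypersurfaces. As a consequence, any sequence of exponents tending to $+\infty$, however sparse, is enough to identify the sphere by its Riesz energies (corollary \ref{cor-sparse}).

Two related questions are not answered here. We do not know whether $S^n$, $n\geq 3$, is determined among \emph{smooth} closed submanifolds of higher codimension. Nor do we know whether it is determined in every dimension, among closed Riemannian manifolds, by the distribution of the geodesic distance.

\section{Background}

Throughout, $n\ge1$ and $X$ is either $\R^{n+1}$ or the hyperbolic space $\HH^{n+1}$, with distance $d$. The \emph{distance distribution} of a Borel probability measure $\mu$ on $X$ is the image of $\mu\times\mu$ under $d$. For a compact set $M$ with $0<\Hn(M)<\infty$ we take $\mu$ to be the normalized restriction to $M$ of the Hausdorff measure $\Hn$. In Euclidean space the Riesz energies of $M$ are
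$$B_M(z)=\int_M\int_M|x-y|^z\,d\Hn(x)\,d\Hn(y),\qquad z\ge0 .$$
The numbers $B_M(k)/B_M(0)$, $k\in\mathbb N$, are the moments of the distance distribution, so they determine it.

O'Hara \cite[Theorem 3.4]{OHara} identifies balls among $C^2$ bodies, circles among closed $C^3$ curves, and $S^2$ among closed $C^4$ surfaces in $\R^3$. For $S^2$ he uses the expansion of the distribution at small distances, whose second coefficient is a multiple of $\int(\kappa_1-\kappa_2)^2$. In dimension $n$ the integrand becomes $2\sum\kappa_i^2-(\sum\kappa_i)^2$, which has no sign when $n\ge3$. The result with curvature bounds is in \cite[Section 5.5]{MN}. We will not use this expansion.\\

We realize $\HH^{n+1}$ as the hyperboloid $\{(x_0,x'):x_0^2-|x'|^2=1,\ x_0>0\}$ with origin $o=(1,0)$; in $\R^{n+1}$ we put $o=0$. For $b\in S^n$ set
\begin{align*}
\beta_b(x)&=x\cdot b, & \rho&=0, & s(r)&=r &&\text{in }\R^{n+1},\\
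\beta_b(x)&=-\log(x_0-x'\cdot b), & \rho&=\tfrac n2, & s(r)&=\sinh r &&\text{in }\HH^{n+1}.
\end{align*}
The function $\beta_b$ is $1$-Lipschitz and maps the sphere of radius $R$ about $o$ onto $[-R,R]$. For $\lambda\in\mathbb C$, the function $e^{(\rho-i\lambda)\beta_b}$ solves $-\Delta u=(\rho^2+\lambda^2)u$. The radial solution $\varphi_\lambda=\varphi^{(n)}_\lambda$ is defined by
\begin{equation}\label{ode}
\varphi''+n\frac{s'}{s}\varphi'+(\rho^2+\lambda^2)\varphi=0,\qquad\varphi(0)=1,\quad\varphi'(0)=0 .
\end{equation}
If $db$ denotes the uniform probability measure on $S^n$, then
\begin{equation}\label{product}
\varphi_\lambda(d(x,y))=\int_{S^n}e^{(\rho-i\lambda)\beta_b(x)}\,e^{(\rho+i\lambda)\beta_b(y)}\,db .
\end{equation}
The Fourier transform of a compactly supported measure $\mu$ is
\begin{equation}\label{transform}
\tilde\mu(\lambda,b)=\int_Xe^{(\rho-i\lambda)\beta_b}\,d\mu=\int_\R e^{-i\lambda t}\,d\mu_b(t),\qquad \mu_b:=e^{\rho t}\,(\beta_b)_*\mu .
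\end{equation}
It is jointly continuous and entire in $\lambda$, and it determines $\mu$. In hyperbolic space, \eqref{product} and this uniqueness can be found in Helgason \cite[Chapter III]{Helgason}. If $\sigma$ is radial, that is, invariant under the rotations about $o$, then $\sigma_b$ does not depend on $b$ and we write $\tilde\sigma(\lambda)$.

Integrating \eqref{product}, we get for real $\lambda$
\begin{equation}\label{debye}
\int_{S^n}|\tilde\mu(\lambda,b)|^2\,db=\int_X\int_X\varphi_\lambda(d(x,y))\,d\mu(x)\,d\mu(y).
\end{equation}
The right hand side depends only on the distance distribution. In $\R^3$ this is Debye's scattering formula.\\

Finally, we recall three classical theorems in one variable (see \cite{Levin} for (a) and (b), and \cite[Theorem 4.3.3]{Hormander} for (c)).
\begin{enumerate}
\item[(a)] If a quotient of two entire functions of exponential type is entire, then it is of exponential type.
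\item[(b)] (Paley--Wiener) An entire function of exponential type that is square integrable on $\R$ is the Fourier transform of a compactly supported $L^2$ function.
\item[(c)] (Titchmarsh--Lions) For compactly supported distributions $u,v$, the convex hull of the support of $u*v$ is the sum of the convex hulls of the supports of $u$ and $v$.
\end{enumerate}

\section{The identification problem in Euclidean space}

We start with two lemmas that hold in both geometries. Fourier transforms that vanish on spheres, and the division arguments that go with them, are familiar from the Pompeiu problem \cite{BST}; see also Kobayashi's study \cite{Kobayashi} of the zero set of the Fourier transform of a convex domain. What we use is that, by \eqref{debye}, such vanishing can be read from the distance distribution.

\begin{lemma}\label{lemma-division}
Let $\sigma$ be a compactly supported radial probability measure on $X$ such that all zeros of $\tilde\sigma$ are real. Let $\mu$ be a probability measure on $X$ with the same distance distribution as $\sigma$. Then $\mu$ has compact support, and for almost every $b\in S^n$ there are $a(b)>0$ and $c(b)\in\R$ such that
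\begin{equation}\label{factor}
\tilde\mu(\lambda,b)=a(b)\,e^{-i\lambda c(b)}\,\tilde\sigma(\lambda)\qquad\text{for all }\lambda\in\mathbb C .
\end{equation}
Moreover, $\int a(b)^2\,db=1$.
\end{lemma}

\begin{proof}
Let $R$ be the largest distance from $o$ to a point in the support of $\sigma$. The convex hull of the support of $\sigma_b$ is $[-R,R]$. The common distance distribution is carried by $[0,2R]$, so the support of $\mu$ has diameter at most $2R$. Since $\beta_b$ is $1$-Lipschitz, each $\mu_b$ is supported in an interval of length $2R$.

Applying \eqref{debye} to both measures gives
\begin{equation}\label{meansquare}
\int_{S^n}|\tilde\mu(\lambda,b)|^2\,db=|\tilde\sigma(\lambda)|^2,\qquad\lambda\in\R .
\end{equation}
Let $\lambda_0$ be a zero of $\tilde\sigma$ of order $m$; it is real by hypothesis. We claim that $\partial_\lambda^j\tilde\mu(\lambda_0,b)=0$ for all $b$ and all $j<m$. If not, take the least $j<m$ for which this fails, divide \eqref{meansquare} by $|\lambda-\lambda_0|^{2j}$ and let $\lambda\to\lambda_0$. We obtain $\int|\partial^j_\lambda\tilde\mu(\lambda_0,b)|^2db=0$, a contradiction, because the integrand is continuous.

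Therefore $g_b:=\tilde\mu(\cdot,b)/\tilde\sigma$ is entire for every $b$, and by (a) it is of exponential type. By \eqref{meansquare},
\begin{equation}\label{meanone}
\int_{S^n}|g_b(\lambda)|^2\,db=1
\end{equation}
for all real $\lambda$ outside a discrete set. Tonelli's theorem then shows that, for almost every $b$,
\begin{equation}\label{integrable}
\int_\R\frac{|g_b(\lambda)|^2}{1+\lambda^2}\,d\lambda<\infty .
\end{equation}
Fix such a $b$. By (b), applied to $(g_b(\lambda)-g_b(0))/\lambda$, the function $g_b$ is the Fourier transform of a compactly supported distribution $\tau_b$. Hence $\mu_b=\sigma_b*\tau_b$, and in particular $\tau_b\neq0$. The hull of the support of $\sigma_b$ already has length $2R$, so (c) shows that $\tau_b$ is supported at a single point $c(b)$. Thus $g_b(\lambda)=e^{-i\lambda c(b)}Q(\lambda)$ for a polynomial $Q$, and \eqref{integrable} forces $Q$ to be a constant $a(b)$. This constant equals $\tilde\mu(0,b)/\tilde\sigma(0)>0$. The last assertion is \eqref{meanone}.
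\end{proof}

\begin{lemma}\label{lemma-zeros}
If $\sigma$ is the uniform probability measure on a sphere or on a ball of $X$ centered at $o$, then all zeros of $\tilde\sigma$ are real.
\end{lemma}

\begin{proof}
This is classical, and we include the short argument. For the sphere of radius $R$ we have $\tilde\sigma(\lambda)=\varphi_\lambda(R)$. If this vanishes, then $\rho^2+\lambda^2$ is a Dirichlet eigenvalue of the ball. So it is real and at least $\rho^2$, the bottom of the spectrum of $X$. Hence $\lambda$ is real.

For the ball we raise the dimension by two. Put $E=\rho^2+\lambda^2$ and $\psi=\varphi_\lambda'/s$. Equation \eqref{ode} reads
$$s\psi'+(n+1)s'\psi=-E\varphi_\lambda .$$
Differentiating once, we find that $\psi$ solves the differential equation \eqref{ode} with $n$ replaced by $n+2$ (also in the definition of $\rho$). It is regular at $0$ and $\psi(0)=-E/(n+1)$, so $\psi=-\frac{E}{n+1}\varphi^{(n+2)}_\lambda$. Since $(s^{n+1}\psi)'=-Es^n\varphi_\lambda$, we obtain
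$$\int_0^R\varphi^{(n)}_\lambda(r)\,s(r)^n\,dr=\frac{s(R)^{n+1}}{n+1}\,\varphi^{(n+2)}_\lambda(R),$$
first for $E\ne0$ and then for all $\lambda$ by continuity. The left hand side is a positive multiple of $\tilde\sigma(\lambda)$, and the right hand side has only real zeros by the first part.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm-euclid}
Let $\sigma$ be the uniform probability measure on a sphere or a ball of $\R^{n+1}$ or, more generally, a compactly supported radial probability measure such that $\tilde\sigma$ has only real zeros. Then every probability measure $\mu$ on $\R^{n+1}$ with the same distance distribution as $\sigma$ is a translate of $\sigma$.
\end{thm}

\begin{proof}
By lemma \ref{lemma-zeros} it is enough to treat the general case. Translate $\mu$ so that its barycenter is the origin. Then both $\tilde\mu(\cdot,b)$ and $\tilde\sigma$ have value $1$ and derivative $0$ at $\lambda=0$. In \eqref{factor} this gives $a(b)=1$ and $c(b)=0$. So $\tilde\mu(\cdot,b)=\tilde\sigma$ for almost every $b$, and by continuity for every $b$. Hence $\mu=\sigma$.
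\end{proof}

\begin{cor}\label{cor-hyper}
Let $M\subset\R^{n+1}$, $n\geq1$, be a closed embedded hypersurface, not necessarily connected. If $M$ has the distance distribution of the unit sphere $S^n$, in particular if $B_M=B_{S^n}$, then $M$ is a unit sphere.
\end{cor}

\begin{proof}
The hypersurface is the support of its area measure, so theorem \ref{thm-euclid} applies.
\end{proof}

\begin{remark}\label{rem-KP}
For $n\ge2$, the space $\R^{n+1}$ cannot be replaced by $\R^{n+2}$. Let
$$\Sigma^n=\{x\in\R^{n+2}:\ |x|=1,\ x_1^2+x_2^2+x_3^2=x_4^2\}$$
be the link of the cone of Kowalski--Preiss \cite{KP}; links of this kind were studied by Nimer \cite{Nimer}. We check directly that it has the distance distribution of $S^n$.

The surface $\Sigma^2$ consists of two parallel spheres of radius $1/\sqrt2$ and has area $4\pi$. For fixed $\xi\in\Sigma^2$ and uniform $\xi'\in\Sigma^2$, the product $\xi\cdot\xi'$ is uniform on $[0,1]$ if $\xi'$ lies on the same sphere as $\xi$, and on $[-1,0]$ otherwise. So it is uniform on $[-1,1]$, as for $S^2$. For $n\ge3$, write the points of $\Sigma^n$ as $(\xi\cos\alpha,\eta\sin\alpha)$ with $\xi\in\Sigma^2$, $\eta\in S^{n-3}$ and $0\le\alpha\le\pi/2$. The volume element is $\cos^2\alpha\,\sin^{n-3}\alpha\,d\alpha\,d\xi\,d\eta$, and the inner product of two points depends on $\xi,\xi'$ only through $\xi\cdot\xi'$. The same formulas with $S^2$ in place of $\Sigma^2$ describe $S^n$. Hence $B_{\Sigma^n}=B_{S^n}$.

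So for $n\ge2$, the sphere $S^n$ is determined among the probability measures on $\R^N$ exactly when $N=n+1$. Note that $\Sigma^2$ is smooth, so the restriction on the codimension in O'Hara's theorem for $S^2$ is necessary.
\end{remark}

\section{The identification problem in hyperbolic space}

In hyperbolic space the total mass of $\mu_b$ depends on $b$, so the behavior of \eqref{factor} at $\lambda=0$ no longer identifies $a$ and $c$. We use two imaginary values of $\lambda$ instead. At these values the eigenfunction $e^{(\rho-i\lambda)\beta_b}$ is constant, respectively linear, on the hyperboloid.

\begin{thm}\label{thm-hyp}
Let $\sigma$ be the uniform probability measure on a geodesic sphere or ball of $\HH^{n+1}$ or, more generally, a compactly supported radial probability measure such that $\tilde\sigma$ has only real zeros. Then every probability measure $\mu$ on $\HH^{n+1}$ with the same distance distribution as $\sigma$ is the image of $\sigma$ under an isometry.
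\end{thm}

\begin{proof}
Lemmas \ref{lemma-division} and \ref{lemma-zeros} apply. The vector $\int x\,d\mu(x)$ is timelike and future pointing. After moving $\mu$ by an isometry we may assume that it equals $(\kappa,0)$ with $\kappa>0$.

At $\lambda=-i\rho$ the exponent in \eqref{transform} vanishes and both transforms equal $1$. So \eqref{factor} gives
$$a(b)=e^{\rho c(b)}.$$
At $\lambda=-i(\rho+1)$ we have $\tilde\mu(\lambda,b)=\int(x_0-x'\cdot b)\,d\mu=\kappa$, and \eqref{factor} becomes
$$\kappa=e^{-c(b)}\int x_0\,d\sigma .$$
Thus $c(b)$, and with it $a(b)$, is almost everywhere constant. Since $\int a^2\,db=1$ and $\rho>0$, we conclude that $a=1$ and $c=0$. Hence $\tilde\mu=\tilde\sigma$ and $\mu=\sigma$.
\end{proof}

\begin{remark}
The distance between two points of a geodesic sphere of $\HH^{n+2}$ is a function of the angle at the center. Placing $\Sigma^n$ on such a sphere, we see that for $n\geq2$ the ambient dimension cannot be raised in theorem \ref{thm-hyp} either.
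\end{remark}

\section{The case of partial data}

The proofs above need the whole distance distribution. We now show that, for area measures in $\R^{n+1}$, its leading term at the diameter is already rigid. O'Hara \cite[Lemma 3.3]{OHara} used this term to distinguish $S^2$ from unions of smaller spheres.

We call a nonempty compact set $M\subset\R^{n+1}$ \emph{admissible} if it is the support of $\mu:=\Hn|_M$ and, for some $\Lambda$,
\begin{equation}\label{growth}
\mu(\bar B(x,r))\le\Lambda r^n\qquad\text{for all }x\text{ and all }r>0 .
\end{equation}
Closed Lipschitz hypersurfaces are admissible. In this section $\mu$ is not normalized, $d\nu$ is the area element of $S^n$, $|S^n|$ is its area, and $\omega_n$ is the volume of the unit ball of $\R^n$. Set
$$T_M(t)=(\mu\times\mu)\{(x,y):|x-y|>2-t^2\}.$$
On the unit sphere the condition means $|x+y|^2<4t^2-t^4$, so that $T_{S^n}(t)\sim2^n\omega_n|S^n|\,t^n$ as $t\to0$.

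\begin{thm}\label{thm-diam}
Let $M\subset\R^{n+1}$ be admissible and of diameter $2$. Then
$$L:=\limsup_{t\to0}\frac{T_M(t)}{T_{S^n}(t)}\le1,$$
and the convex hull of $M$ lies within Hausdorff distance $C(n)(1-L)^{\frac1{2n+2}}$ of a unit ball. In particular, $L=1$ if and only if $M$ contains a unit sphere.
\end{thm}

\begin{proof}
Let $K$ be the convex hull of $M$, let $h$ be its support function, and let
$$D=\{\nu\in S^n:h(\nu)+h(-\nu)=2\}$$
be the set of directions of diameters. For a pair $(x,y)\in K\times K$ write $e=x-y$ and $m=\frac12(x+y)$. For two pairs, $|x-y'|^2+|x'-y|^2=2|m-m'|^2+\frac12|e+e'|^2$. Since $K$ has diameter $2$,
\begin{equation}\label{diagonal}
|m-m'|^2\le4-\tfrac14|e+e'|^2 .
\end{equation}

\emph{Step 1: good directions.} For each $\nu\in D$ there is a pair of points of $M$ with $e=2\nu$. By \eqref{diagonal} it is unique, and its midpoint is a $1$-Lipschitz function of $\nu$. We write this pair as $(x(\nu),x(-\nu))$, so that $x:D\to\partial K$ is Lipschitz.

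We use Alexandrov's theorem in the form that includes the differentiability of the subdifferential \cite[Theorem 13.51]{RW}. For almost every $\nu\in S^n$, the function $h$ has a Hessian $A(\nu)\ge0$ at $\nu$, which we regard as an operator on $\nu^\perp$. For almost every $\nu\in D$ it is also the differential of $x$, and
\begin{equation}\label{taylor}
h(\nu+w)=h(\nu)+x(\nu)\cdot w+\tfrac12A(\nu)w\cdot w+o(|w|^2),\qquad w\in\nu^\perp .
\end{equation}
Put $x_\pm=x(\pm\nu)$ and $A_\pm=A(\pm\nu)$. By \eqref{taylor},
$$2|\nu+w|-h(\nu+w)-h(-\nu-w)=\tfrac12(2I-A_+-A_-)w\cdot w+o(|w|^2).$$
The left hand side vanishes whenever the direction of $\nu+w$ lies in $D$. So, if $\nu$ is also a density point of $D$,
\begin{equation}\label{sum}
A_++A_-=2I .
\end{equation}
In particular $A_+$ and $A_-$ commute.

By a blow-up of a measure at $z$ we mean a weak limit, along a sequence $t\to0$, of $t^{-n}$ times its image under $y\mapsto(y-z)/t$. The set $\partial K$ is rectifiable and has finite measure. Hence there is a Borel set $N$ with $\Hn(N)=0$ such that, at each $z\in\partial K\setminus N$, the blow-up of $\Hn|_{\partial K}$ is $\Hn$ on a hyperplane, and $\mu(B(z,r)\setminus\partial K)=o(r^n)$ (see \cite[Chapters 6 and 16]{Mattila}). At such a point, every blow-up of $\mu$ is bounded above by $\Hn$ on a hyperplane. The area formula gives $\int_{x^{-1}(N)}\det A\,d\nu=0$. Therefore almost every $\nu\in D$ is \emph{good}, in the sense that \eqref{taylor} holds at $\pm\nu$, \eqref{sum} holds, and
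\begin{equation}\label{alternative}
\det(A_+A_-)=0\qquad\text{or}\qquad x_+,x_-\notin N .
\end{equation}

\emph{Step 2: localization.} For $0<t<1$ and $\nu\in S^n$, let $Z_t(\nu)$ be the set of pairs in $M\times M$ with $|e|>2-t^2$ and $\big|e/|e|-\nu\big|<t$. Set $G_t(\nu)=t^{-2n}(\mu\times\mu)(Z_t(\nu))$. By Fubini's theorem,
\begin{equation}\label{fubini}
\int_{S^n}G_t(\nu)\,d\nu=(\omega_n+o(1))\,t^{-n}\,T_M(t).
\end{equation}
Every pair in $Z_t(\nu)$ satisfies
\begin{equation}\label{chord}
e\cdot\nu>2-2t^2,\qquad|e-2\nu|\le3t .
\end{equation}
For two such pairs, \eqref{diagonal} gives $|m-m'|^2\le8t^2$, and thus $|x-x'|\le6t$ and $|y-y'|\le6t$. By \eqref{growth},
\begin{equation}\label{dominated}
G_t(\nu)\le6^{2n}\Lambda^2 .
\end{equation}
If $\nu\notin D$, then \eqref{chord} shows that $G_t(\nu)=0$ for small $t$.

\emph{Step 3: the limit in a good direction.} We claim that, for good $\nu$,
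\begin{equation}\label{claim}
\limsup_{t\to0}G_t(\nu)\le2^n\omega_n^2\sqrt{\det(A_+A_-)} .
\end{equation}
Write a pair in $Z_t(\nu)$ as
$$x=x_++t\xi-t^2a_+\nu,\qquad y=x_-+t\zeta+t^2a_-\nu,\qquad\xi,\zeta\in\nu^\perp .$$
Since $(x_+,x_-)\in Z_t(\nu)$, we have $|\xi|,|\zeta|\le6$. Also $a_\pm\ge0$, and $a_++a_-<2$ by \eqref{chord}. Put $\theta=\frac12(\xi-\zeta)$. The two conditions that define $Z_t(\nu)$ imply
$$a_++a_-\le1+|\theta|^2+O(t^2),\qquad|\theta|\le1 .$$
For $w_\pm\in\nu^\perp$ we have $x\cdot(\nu+tw_+)\le h(\nu+tw_+)$ and $y\cdot(-\nu+tw_-)\le h(-\nu+tw_-)$. Expanding by \eqref{taylor} and adding,
\begin{equation}\label{support}
\xi\cdot w_++\zeta\cdot w_-\le1+|\theta|^2+\tfrac12A_+w_+\cdot w_++\tfrac12A_-w_-\cdot w_-+o(1),
\end{equation}
uniformly over $Z_t(\nu)$ and over bounded sets of $w_\pm$. By \eqref{sum} we can define $q:=\xi-A_+\theta=\zeta+A_-\theta$. Given $v\in\nu^\perp$, choose
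$$w_+=\theta+\tfrac12A_-v,\qquad w_-=-\theta+\tfrac12A_+v .$$
The left hand side of \eqref{support} becomes $2|\theta|^2+q\cdot v$, and the right hand side becomes $1+2|\theta|^2+\frac14A_+A_-v\cdot v+o(1)$. So every limit point of $q$, as $t\to0$, satisfies $q\cdot v\le1+\frac14A_+A_-v\cdot v$ for all $v$. Optimizing over the length of $v$, we see that it lies in the ellipsoid
$$\mathcal E=\{(A_+A_-)^{1/2}p:\ p\in\nu^\perp,\ |p|\le1\}.$$
Consequently, for small $t$, the rescaled pairs $\big((x-x_+)/t,\,(y-x_-)/t\big)$ lie in any given neighborhood of the compact set
$$\Omega=\{(q+A_+\theta,\ q-A_-\theta):\ q\in\mathcal E,\ |\theta|\le1\}\subset\nu^\perp\times\nu^\perp .$$
By \eqref{sum} this parametrization has Jacobian $2^n$. So the $2n$-dimensional volume of $\Omega$ is the right hand side of \eqref{claim}.

Take a sequence $t\to0$ that realizes the upper limit in \eqref{claim}. By \eqref{growth} we may assume that it produces blow-ups $\mu_\pm$ of $\mu$ at $x_\pm$. The upper limit is then at most $(\mu_+\times\mu_-)(\Omega)$. The measures $\mu_\pm$ inherit \eqref{growth}, so their restrictions to $\nu^\perp$ have bounded densities. In the first case of \eqref{alternative}, $\Omega$ has volume zero. In the second case both densities are at most $1$. Either way \eqref{claim} follows.

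\emph{Step 4: conclusion.} Combining \eqref{fubini}, \eqref{dominated}, \eqref{claim} and Fatou's lemma,
$$L\,|S^n|\le\int_D\sqrt{\det(A_+A_-)}\,d\nu .$$
Write $A_\pm=I\pm W$, so that $\|W\|\le1$ in the operator norm. The integrand is $\sqrt{\det(I-W^2)}\le1-\frac12\|W\|^2$. Hence $L\le1$ and, with $\delta=1-L$,
\begin{equation}\label{deficit}
|S^n\setminus D|+\frac12\int_D\|W\|^2\,d\nu\le\delta\,|S^n| .
\end{equation}
Place the origin at the Steiner point of $K$, which belongs to $K$. Then $u=h-1$ is a $2$-Lipschitz function on $S^n$ with $|u|\le1$, and it is orthogonal to the kernel of $\Delta_{S^n}+n$. By convexity, $(\Delta_{S^n}+n)h$ is a nonnegative measure, and its absolutely continuous part has density $\operatorname{tr}A$. Its total mass is $n\int h\,d\nu\le n|S^n|$. So the measure $(\Delta_{S^n}+n)u$ has nonpositive total mass, and its total variation is at most
$$2\int_{S^n}(n-\operatorname{tr}A)_+\,d\nu\le2n\,|S^n\setminus D|+2n\int_D\|W\|\,d\nu\le C(n)\sqrt\delta,$$
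by \eqref{deficit} and the Cauchy--Schwarz inequality. The Green kernel of $\Delta_{S^n}+n$, on the orthogonal complement of the kernel, is integrable. Hence $\|u\|_{L^1}\le C(n)\sqrt\delta$. The Lipschitz bound gives $\|u\|_\infty^{n+1}\le C(n)\|u\|_{L^1}$, and $\|u\|_\infty$ is the Hausdorff distance between $K$ and the unit ball. This proves the estimate.

If $L=1$, then $K$ is a unit ball, and its extreme points belong to $M$. Conversely, if $M$ contains a unit sphere, then $T_M\ge T_{S^n}$.
\end{proof}

\begin{cor}\label{cor-sparse}
Let $M\subset\R^{n+1}$ be admissible. If $B_M(z_j)=B_{S^n}(z_j)$ for a sequence $z_j\to+\infty$, then $M$ is a unit sphere.
\end{cor}

\begin{proof}
The diameter of $M$ is $\lim B_M(z_j)^{1/z_j}=2$. For $z>0$ we have
$$B_M(z)=\int_0^2z(2-\varepsilon)^{z-1}\,T_M(\sqrt\varepsilon)\,d\varepsilon .$$
Suppose that $L<L'<1$. Then $T_M(\sqrt\varepsilon)\le L'\,T_{S^n}(\sqrt\varepsilon)$ for $\varepsilon$ less than some $\varepsilon_0\in(0,2)$, and so
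$$B_M(z)\le L'B_{S^n}(z)+\mu(M)^2(2-\varepsilon_0)^z .$$
The last term is $o(B_{S^n}(z))$ as $z\to\infty$, which contradicts the hypothesis. Thus $L=1$, and by theorem \ref{thm-diam} the set $M$ contains a unit sphere $S$. The equality $B_M(z_j)=B_S(z_j)$ now forces $\mu(M\setminus S)=0$. Since $M$ is the support of $\mu$, we conclude that $M=S$.
\end{proof}

\end{document}
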